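\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Isoparametric foliations on $\C P^n$: a short proof]{A short proof of the classification of isoparametric foliations on complex projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dom\'{\i}nguez-V\'azquez's classification of irreducible isoparametric foliations on $\C P^n$, including the number of congruence classes and the determination of the homogeneous examples. The foliations that come from symmetric spaces are indexed by sets of simple roots whose coefficients in the highest root add up to at most two. For those that come from a Clifford system, the complex structure either commutes with the system or is a product of two of its elements. The argument also covers the cases on $\C P^{15}$ settled later by Dom\'{\i}nguez-V\'azquez and Kollross.
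\end{abstract}

\maketitle

\section{Introduction}

The isoparametric foliations of round spheres are known. In codimension at least two, the irreducible ones come from symmetric spaces, by a theorem of Thorbergsson \cite{Th91}. In codimension one we must add the examples that Ferus, Karcher and M\"unzner \cite{FKM81} built from Clifford systems. The Hopf map transfers the classification problem on $\C P^n$ to the sphere, but it raises a new question: as Xiao \cite{Xi00} observed, one foliation of $S^{2n+1}$ may descend to $\C P^n$ in noncongruent ways. Dom\'{\i}nguez-V\'azquez \cite{DV16} determined all these ways, except for two foliations of $S^{31}$, which he later treated with Kollross \cite{DK25}. Our purpose is to obtain this classification by a much shorter argument.

By a \emph{foliation} we mean a singular Riemannian foliation. Following Heintze, Liu and Olmos \cite{HLO06}, a submanifold is \emph{isoparametric} if its normal bundle is flat, its local parallel submanifolds have parallel mean curvature vector, and each of its normal spaces is the tangent space of a totally geodesic submanifold, called a section. A foliation is isoparametric if each regular leaf is isoparametric and the nearby leaves are, locally, its parallel submanifolds. A foliation of a sphere (of $\C P^n$) is \emph{irreducible} if no proper great subsphere (no proper projective subspace) is a union of leaves. It is \emph{homogeneous} if its leaves are the orbits of a connected group of isometries.

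Let $\F$ be a foliation of the unit sphere of $V=\R^{2n+2}$, $n\geq 1$. A \emph{complex structure} is an element $J\in\g{so}(V)$ with $J^2=-\Id$. It \emph{preserves} $\F$ if every $e^{tJ}$ maps each leaf to itself. The Hopf map of $J$ then sends $\F$ to a foliation of $\C P^n$, which we call a \emph{projection} of $\F$. We denote by $N(\F)$ the number of congruence classes of isoparametric foliations of $\C P^n$ whose pullback is congruent to $\F$.

For a symmetric space $G/K$ of compact type, with $K$ connected, let $\F_{G/K}$ be the foliation of the unit sphere of $T_{eK}(G/K)$ by $K$-orbits. The space is \emph{inner} if $G$ and $K$ have equal rank, that is, if its involution is an inner automorphism.

\begin{maintheorem}[\cite{DV16}]\label{main1}
Let $G/K$ be an irreducible inner compact symmetric space of rank at least two and dimension $2n+2$. Then $N(\F_{G/K})$ equals
\begin{itemize}
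\item $1+\left[\frac{\nu}{2}\right]+\left[\frac{p+1-\nu}{2}\right]$ for $\Gr_\nu(\C^{p+1})$ with $2\nu\neq p+1$;
\item $1+\left[\frac{\nu}{2}\right]$ for $\Gr_\nu(\C^{p+1})$ with $2\nu=p+1$;
\item $2$ for $\Gr_\nu(\HH^p)$ and $\Gr_{2\nu}(\R^{2p})$ with $2\nu\neq p$, and for {\bf D\,III}, {\bf E\,II}, {\bf E\,III}, {\bf E\,VI};
\item $1$ in the remaining cases.
\end{itemize}
Exactly one of these classes is homogeneous if $G/K$ is Hermitian, and none is otherwise.

Conversely, every irreducible isoparametric foliation of $\C P^n$ of codimension at least two is a projection of $\F_{G/K}$ for such a space $G/K$.
\end{maintheorem}

A \emph{Clifford system} on $V$ consists of symmetric endomorphisms $P_0,\dots,P_m$, $m\geq 1$, with $P_iP_j+P_jP_i=2\delta_{ij}\Id$. Let $\PP$ be their span, and suppose that $(m_1,m_2)=(m,n-m)$ has $m_2>0$. The \emph{FKM-foliation} $\F_\PP$ consists of the level sets on the unit sphere of
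\[
Q(x)=\sum_{i=0}^m\langle P_ix,x\rangle^2 .
\]
Let $k$ be the number of irreducible summands of the Clifford module $V$. If $m\equiv0\pmod 4$ there are two types of irreducible modules, with multiplicities $k_+$ and $k_-$ in $V$.

\begin{maintheorem}[\cite{DV16,DK25}]\label{main2}
Let $\F_\PP$ be an FKM-foliation with $m_1\leq m_2$ or $(m_1,m_2)=(8,7)$. Then $N(\F_\PP)$ equals
\begin{itemize}
\item $2$ if $m\equiv 3,4,5\pmod 8$, if $m\equiv1,7\pmod 8$ and $k$ is even, or if $m\equiv 0\pmod 8$ and both $k_\pm$ are even;
\item $2+\left[\frac k2\right]$ if $m\equiv 2,6\pmod 8$;
\item $1$ in the remaining cases.
\end{itemize}

Conversely, every isoparametric foliation of $\C P^n$ of codimension one is a projection of one of these FKM-foliations, or of $\F_{G/K}$ for an inner compact symmetric space of rank two.
\end{maintheorem}

In \cite{DV16} the pair $(8,7)$ is left out of the count, and the converse allows instead any inhomogeneous foliation of $S^{31}$ with four principal curvatures of multiplicities $7$ and $8$. The two FKM-foliations with $(m_1,m_2)=(8,7)$ are of this kind \cite{FKM81}, so Main Theorem~\ref{main2} contains the original statement. We also recover the following consequence.

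\begin{theorem*}[\cite{DV16}]
The number $n+1$ is prime if and only if all irreducible isoparametric foliations of $\C P^n$ are homogeneous.
\end{theorem*}

The proof in \cite{DV16} fixes $\F$, computes its automorphism group, solves for the complex structures in a Weyl chamber of that group, and then decides congruence case by case from the symmetries of extended Vogan diagrams and lowest weight diagrams. Two observations make these steps unnecessary. First, a complex structure preserving $\F_{G/K}$ has the form $\ad X$, and the involution of $G/K$ is then $\exp(\pi\ad X)$. So the element $X$ determines the symmetric space as well. It suffices to classify $X$ up to automorphisms of $\g g$, which the ordinary Dynkin diagram does for all spaces at once. Second, a complex structure preserving $\F_\PP$ either commutes with $\PP$ or is a product of two of its elements, so that only the spectral theorem is needed.

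The reduction to spheres and the general plan are those of \cite{DV16}. Elements $X$ of the above kind are familiar from the work of Bryant \cite{Br85} and Burstall and Rawnsley \cite{BR90}, where their adjoint orbits appear as twistor spaces of inner symmetric spaces. Our contribution here is to use them for the congruence problem. We also give direct proofs of what \cite{DV16} takes from three other sources: the maximality of isotropy groups \cite{Da85,EH99}, the fact that $\F_\PP$ determines $\PP$ \cite[\S4.6]{FKM81}, and the homogeneity criterion based on \cite{PT99}. Apart from textbook material, we rely only on the known results on spheres collected in Theorem~\ref{th:spheres}. They are not needed for the counts or for the homogeneity criterion.

Section~\ref{sec:hopf} reduces the problem to spheres, and Section~\ref{sec:aut} identifies the symmetries of $\F_{G/K}$ and $\F_\PP$. Their projections are classified in Sections~\ref{sec:polar} and~\ref{sec:FKM}. Homogeneity is decided in Section~\ref{sec:hom}.

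\section{The Hopf map and the classification on spheres}\label{sec:hopf}

Pulling back by the Hopf map of $J$ identifies the foliations of $\C P^n$ with the foliations of $S^{2n+1}$ preserved by $J$. A great subsphere that is a union of Hopf circles spans a complex subspace, so this correspondence respects irreducibility. The next fact is known \cite[Th.~3.4]{HLO06}, \cite[Prop.~2.1]{DV16}; we include a proof.

\begin{proposition}\label{prop:hopf}
Let $\G$ be a foliation of $\C P^n$ and $\F$ its pullback. If $\F$ is isoparametric, so is $\G$. The converse holds unless all leaves of $\G$ are points.
\end{proposition}

\begin{proof}
We first show that under either hypothesis the regular leaves $M$ of $\G$ have totally real normal spaces. Suppose that $\F$ is isoparametric, and let $\g a\subset V$ be the Euclidean normal space of a regular leaf at $x$. Then $\g a$ is also normal to the leaves through all unit vectors $y\in\g a$ near $x$. Hence $Jy\perp\g a$ for these $y$, and $J\g a\perp \g a$.

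Suppose that $\G$ is isoparametric and $\dim M>0$. Sections are totally geodesic, hence totally real or complex. If one normal space is not totally real, then the nearby ones are complex, so $M$ is locally a complex submanifold. For unit vectors $v$ tangent and $\xi$ normal to $M$, the shape operators satisfy $A_{J\xi}=JA_\xi=-A_\xi J$. In holomorphic curvature $4$, the Ricci equation gives $\langle R^\perp(v,Jv)\xi,J\xi\rangle=-2-2|A_\xi v|^2$, which contradicts flatness.

Now let $\widetilde M$ be the preimage of $M$, and $\tilde\xi$ the horizontal lift of a normal field $\xi$. In horizontal directions, $\nabla^\perp\tilde\xi$ is the lift of $\nabla^\perp\xi$. The derivative of $\tilde\xi$ along the fibres is $J\tilde\xi$, which is tangent to $\widetilde M$. So the local parallel normal fields of $\widetilde M$ are exactly the lifts of those of $M$. Thus flatness of the normal bundles corresponds, and so do parallel submanifolds. The fibres are geodesics, so mean curvature vectors correspond too. Finally, sections exist on both sides: they are great spheres and real projective subspaces.
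\end{proof}

The foliations $\F_{G/K}$ and $\F_\PP$ are isoparametric, so $N(\F)$ counts their projections up to congruence. Isometries of $\C P^n$ are induced by unitary or antiunitary maps. Therefore the projections of $(\F,J)$ and $(\F',J')$ are congruent if and only if there is a linear isometry $A$ with
\begin{equation}\label{eq:congruence}
A\F=\F'\qquad\text{and}\qquad AJA^{-1}=\pm J'.
\end{equation}

We quote the classification on spheres in the following form.

\begin{theorem}\label{th:spheres}
Up to congruence, the following hold.
\begin{itemize}
\item[(i)] An irreducible isoparametric foliation of a sphere of codimension at least two is $\F_{G/K}$ for an irreducible compact symmetric space of rank at least three \cite{Th91}.
\item[(ii)] An isoparametric foliation of a sphere of codimension one is the family of distance spheres about a point, or $\F_{G/K}$ for a compact symmetric space of rank two, or an FKM-foliation (see \cite{Ch20,Mi13} and the work cited there).
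\item[(iii)] An FKM-foliation with $m_1>m_2$ and $(m_1,m_2)\neq(8,7)$ is also an FKM-foliation with $m_1\leq m_2$, or is $\F_{G/K}$ for a compact symmetric space of rank two \cite{FKM81}.
\end{itemize}
\end{theorem}

\section{Automorphisms of isoparametric foliations}\label{sec:aut}

\subsection{Homogeneous polar foliations}
Let $G/K$ be an irreducible compact symmetric space of rank at least two, with involution $\theta$ and Cartan decomposition $\g g=\g k\oplus\g p$. Let $B$ be the Killing form, and give $\g p$ the metric $-B$. We have $\g k=[\g p,\g p]$, and we regard $\g k$ as a subalgebra of $\g{so}(\g p)$ through $\ad$. We use the basic theory of restricted roots \cite{He78}.

Part (i) below is due to Dadok \cite{Da85} and to Eschenburg and Heintze \cite{EH99}. It also follows from Simons' holonomy theorem \cite{Si62}, and our use of Jacobi operators is in that spirit. The deduction of (ii) is as in \cite[Th.~3.1]{DV16}.

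\begin{proposition}\label{prop:rigid}
\begin{itemize}
\item[(i)] If $D\in\g{so}(\g p)$ and every $e^{tD}$ maps each leaf of $\F_{G/K}$ to itself, then $D\in\g k$.
\item[(ii)] Let $G'/K'$ be another such space. A linear isometry $A\colon\g p\to\g p'$ that maps $\F_{G/K}$ to $\F_{G'/K'}$ extends to an isomorphism $\g g\to\g g'$, given on $\g k$ by $Z\mapsto AZA^{-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We may pass to the noncompact dual, which only changes the sign of the bracket on $\g p$. The normal space of the orbit $K\cdot x$ at $x$ is $\{y\in\g p:[x,y]=0\}$. Hence $e^{tD}$ maps commuting pairs to commuting pairs. Differentiating, we get
\begin{equation}\label{eq:D}
Dx\in[\g k,x]\ \text{ for all }x,\qquad\quad [Dx,y]+[x,Dy]=0\ \text{ whenever }[x,y]=0 .
\end{equation}
We claim that $D$ is a derivation of the triple product, that is,
\[
R_D(x,y,z):=D[[x,y],z]-[[Dx,y],z]-[[x,Dy],z]-[[x,y],Dz]=0 .
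\]
Since $R_D$ is an algebraic curvature tensor, it suffices to show that $R_D(\cdot,x,x)=0$ for each regular $x$. Subtracting an element of $\g k$ from $D$ affects neither \eqref{eq:D} nor $R_D$, so we may assume that $Dx=0$. We must then show that $D$ commutes with $(\ad x)^2|_{\g p}$.

Let $\g a$ be the maximal abelian subspace containing $x$. Write $\g p=\g a\oplus\bigoplus_{\alpha>0}\g p_\alpha$, where $(\ad x)^2=\alpha(x)^2$ on $\g p_\alpha$. For $h\in\g a$, \eqref{eq:D} gives $[x,Dh]=0$ and $Dh\in[\g k,h]$. So $Dh\in\g a\cap\g a^\perp=0$. By \eqref{eq:D} again, $D$ preserves the centralizer of $h$ in $\g p$. Taking $h$ generic in $\ker\alpha$, we see that $D$ preserves $\g p_\alpha\oplus\g p_{2\alpha}$ for each indivisible root $\alpha$. If the root system is reduced, the claim follows.

Otherwise the root system is $BC_r$ with $r\geq2$, and by symmetry it suffices to show that $D$ preserves $\g p_{2e_1}$. This space commutes with the $D$-invariant space $\g q=\g p_{e_2}\oplus\g p_{2e_2}$. So for $u\in\g p_{2e_1}$, \eqref{eq:D} gives $[Du,\g q]=0$. Hence the $\g p_{e_1}$-component $w$ of $Du$ commutes with $\g q$. Suppose that $w=E-\theta E$ with $0\neq E\in\g g_{e_1}$, and choose $0\neq Y\in\g g_{e_2-e_1}$. Then $Y$ has weight $-2$ for the $\g{sl}_2$ spanned by $E$, $\theta E$ and $[E,\theta E]$, so $U=[E,Y]\in\g g_{e_2}$ satisfies $[E,U]\neq0$. But $[E,U]$ is the $\g g_{e_1+e_2}$-component of $[w,U-\theta U]=0$. Thus $w=0$, and the claim is proved.

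It follows that $D$ normalizes $\g k=[\g p,\g p]$ and extends to a derivation of $\g g$ commuting with $\theta$. As $\g g$ is semisimple, this derivation is $\ad Z$ for some $Z\in\g k$.

(ii) By (i), $A\g kA^{-1}=\g k'$. The resulting linear map $\g g\to\g g'$ respects the brackets $[\g k,\g k]$ and $[\g k,\g p]$. It respects the Killing forms, because $B(Z,W)=B_{\g k}(Z,W)+\tr_{\g p}(ZW)$ for $Z,W\in\g k$. So it respects $[\g p,\g p]$ as well, since $B([x,y],Z)=B([Z,x],y)$.
\end{proof}

\subsection{FKM-foliations}
We give the symmetric endomorphisms of $V$ the trace inner product, normalized so that the $P_i$ are orthonormal. Then $PP'+P'P=2\langle P,P'\rangle\Id$ for $P,P'\in\PP$. Let $\mathcal A$ be the algebra of endomorphisms of $V$ that commute with $\PP$. By the classification of Clifford modules \cite[Ch.~I]{LM89} and Schur's lemma, it is the following matrix algebra, with transposition acting as conjugate transposition:
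\begin{equation}\label{eq:commutant}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
m \bmod 8 & 0 & 1,7 & 2,6 & 3,5 & 4\\ \hline
\mathcal A & \R(k_+)\oplus\R(k_-) & \R(k) & \C(k) & \HH(k) & \HH(k_+)\oplus\HH(k_-)
\end{array}
\end{equation}

For $m_1\leq m_2$ the next result is \cite[\S4.6]{FKM81}, where it is derived from the geometry of a focal submanifold. See also \cite{KS13} on the symmetries of such quartic forms. We read it off from the Hessian of $Q$.

\begin{proposition}\label{prop:clifford}
Suppose that $m_1\leq m_2$ or $(m_1,m_2)=(8,7)$. An orthogonal map $A$ preserves $Q$ if and only if $A\PP A^{-1}=\PP$.
\end{proposition}

\begin{proof}
The condition is sufficient, because $Q$ does not depend on the orthonormal basis of $\PP$. For the converse, consider the self-adjoint operator
\[
T(S)=\sum_{i=0}^m\bigl(\tr(P_iS)P_i+2P_iSP_i\bigr)
\]
on symmetric endomorphisms. The Hessian of $Q$ at $x$ is $4T(xx^{t})$, and the $xx^t$ span the domain of $T$. So if $A$ preserves $Q$, conjugation by $A$ commutes with $T$.

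On $\PP$, the operator $T$ is multiplication by $(2n+2)+2(1-m)=2(m_2+2)$. For $S\perp\PP$ we have
\[
\langle TS,S\rangle=2\sum_{i=0}^m\langle P_iSP_i,S\rangle\leq 2(m_1+1)|S|^2,
\]
with equality only if $S\in\mathcal A$. If $m_1\leq m_2$, then $\PP$ is the top eigenspace of $T$, and we are done.

If $(m_1,m_2)=(8,7)$, the top eigenspace contains $\PP$ and lies in $\PP+\mathcal C$, where $\mathcal C$ is the symmetric part of $\mathcal A$. Hence $\PP'=A\PP A^{-1}\subset\PP+\mathcal C$. Here $k=2$, so $\dim\mathcal C\leq3<\dim\PP$, and $\PP\cap\PP'$ contains a unit element $P$. Let $P'\in\PP'$ be orthogonal to $P$, and write $P'=R+S$ with $R\in\PP$, $S\in\mathcal C$. Then $0=PP'+P'P=2\langle P,R\rangle\Id+2PS$, so $S\in\R P$ and $P'\in\PP$. Thus $\PP'=\PP$.
\end{proof}

\section{Projections of homogeneous polar foliations}\label{sec:polar}

Let $\g g$ be a compact semisimple Lie algebra. Call $X\in\g g$ \emph{admissible} if the eigenvalues of $\ad X$ lie in $\{0,\pm i,\pm2i\}$ and include $\pm i$. Then
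\[
\theta_X=\exp(\pi\ad X)
\]
is an involution fixing $X$, and $\ad X$ is a complex structure on its $(-1)$-eigenspace.

\begin{proposition}\label{prop:admissible}
Let $G/K$ be an irreducible compact symmetric space of rank at least two.
\begin{itemize}
\item[(i)] The complex structures preserving $\F_{G/K}$ are the maps $\ad X|_{\g p}$ with $X$ admissible and $\theta_X=\theta$. If there is one, then $G/K$ is inner and $\g g$ is simple.
\item[(ii)] Two such elements $X,X'$ give congruent projections if and only if they are conjugate under $\Aut(\g g)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $J$ preserves $\F_{G/K}$, then $J=\ad X|_{\g p}$ with $X\in\g k$, by Proposition~\ref{prop:rigid}(i). The eigenvalues of $\ad X$ on $\g p$ are $\pm i$, so those on $\g k=[\g p,\g p]$ lie in $\{0,\pm2i\}$. Thus $X$ is admissible and $\theta_X=\theta$. The converse is clear. An inner automorphism preserves every ideal, so irreducibility forces $\g g$ to be simple.

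(ii) By \eqref{eq:congruence} and Proposition~\ref{prop:rigid}(ii), the projections are congruent if and only if some $\varphi\in\Aut(\g g)$ commuting with $\theta$ sends $X$ to $\pm X'$. Commutation is automatic, since $\theta_X=\theta=\theta_{\pm X'}$. The sign is irrelevant, since $\g g$ has an automorphism that is $-\Id$ on a maximal abelian subalgebra containing $X'$.
\end{proof}

Now let $\g g$ be simple, with a maximal abelian subalgebra $\g t$. We take the roots to be real on $\g t$. Let $\alpha_1,\dots,\alpha_p$ be the simple roots, numbered as in \cite{Bo02}, let $h_1,\dots,h_p\in\g t$ be the dual basis, and let $\sum_j y_j\alpha_j$ be the highest root. Call a nonempty set $S\subset\{1,\dots,p\}$ \emph{admissible} if $\sum_{j\in S}y_j\leq2$. Put $h_S=\sum_{j\in S}h_j$ and $\theta_S=\theta_{h_S}$.

\begin{theorem}\label{th:nodes}
Let $G/K$ be an irreducible inner compact symmetric space of rank at least two. The congruence classes of projections of $\F_{G/K}$ correspond bijectively to the admissible sets $S$ with $\theta_S$ conjugate to $\theta$ in $\Aut(\g g)$, taken up to symmetries of the Dynkin diagram.
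\end{theorem}

\begin{proof}
Each $\Aut(\g g)$-orbit in $\g g$ meets the closed Weyl chamber in exactly one orbit of the group of diagram symmetries. An element $\sum_j s_jh_j$ of the chamber is admissible if and only if the $s_j\geq0$ are integers, not all even, with $\sum_j y_js_j\leq2$. These elements are precisely the $h_S$ with $S$ admissible. Now apply Proposition~\ref{prop:admissible}.
\end{proof}

It remains to name the symmetric space of each $\theta_S$. The result is Table~\ref{table}.

For $S=\{j\}$ this is the classical description of inner involutions by Borel and de Siebenthal \cite[Ch.~X, \S5]{He78}. Every inner involution is conjugate to some $\theta_{\{j\}}$. The Dynkin diagram of its fixed algebra is obtained by deleting the node $j$ from the Dynkin diagram of $\g g$ if $y_j=1$, and from the extended diagram if $y_j=2$.

If $S=\{j,l\}$, then $y_j=y_l=1$. On each root, $h_l-h_j$ takes one of the values $0,\pm1$, with the same parity as $h_S$. So the fixed algebra of $\theta_S$ is the centralizer of $h_l-h_j$, and the space is Hermitian. For $E_6$ this identifies it as {\bf E\,III}. For $A_p$ with $j<l$, the matrix $h_l-h_j$ has two eigenvalues, one of multiplicity $l-j$. For $D_p$, in the usual coordinates, $h_p-h_{p-1}=e_p$ is conjugate to $h_1$, and $h_p-h_1=\frac12(-e_1+e_2+\dots+e_p)$ is conjugate to $h_{p-1}$.

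\begin{table}[ht]
\caption{All admissible sets. The sign $\sim$ marks a diagram symmetry; those of $A_p$ and $D_4$ are discussed in the text.}\label{table}
\renewcommand{\arraystretch}{1.15}
\small
\begin{tabular}{llll}
\hline
$\g g$ & $(y_1,\dots,y_p)$ & $S$ & $G/K$\\ \hline
$A_p$ & $(1,\dots,1)$ & $\{j\}$ & $\Gr_j(\C^{p+1})$\\
 & & $\{j,l\}$, $j<l$ & $\Gr_{l-j}(\C^{p+1})$\\ \hline
$B_p$, $p\geq2$ & $(1,2,\dots,2)$ & $\{j\}$ & $\Gr_{2j}(\R^{2p+1})$\\ \hline
$C_p$, $p\geq3$ & $(2,\dots,2,1)$ & $\{j\}$, $j<p$ & $\Gr_j(\HH^p)$\\
 & & $\{p\}$ & {\bf C\,I}\\ \hline
$D_p$, $p\geq4$ & $(1,2,\dots,2,1,1)$ & $\{j\}$, $j\leq p-2$ & $\Gr_{2j}(\R^{2p})$\\
 & & $\{p-1,p\}$ & $\Gr_2(\R^{2p})$\\
 & & $\{p-1\}\sim\{p\}$;\ $\{1,p-1\}\sim\{1,p\}$ & {\bf D\,III}\\ \hline
$E_6$ & $(1,2,2,3,2,1)$ & $\{2\}$;\ $\{3\}\sim\{5\}$ & {\bf E\,II}\\
 & & $\{1\}\sim\{6\}$;\ $\{1,6\}$ & {\bf E\,III}\\ \hline
$E_7$ & $(2,2,3,4,3,2,1)$ & $\{2\}$ & {\bf E\,V}\\
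 & & $\{1\}$;\ $\{6\}$ & {\bf E\,VI}\\
 & & $\{7\}$ & {\bf E\,VII}\\ \hline
$E_8$ & $(2,3,4,6,5,4,3,2)$ & $\{1\}$ & {\bf E\,VIII}\\
 & & $\{8\}$ & {\bf E\,IX}\\ \hline
$F_4$ & $(2,3,4,2)$ & $\{1\}$ & {\bf F\,I}\\
 & & $\{4\}$ & {\bf F\,II}\\ \hline
$G_2$ & $(3,2)$ & $\{2\}$ & {\bf G}\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Main Theorem~\ref{main1}, except for homogeneity]
By Theorem~\ref{th:nodes}, we count how often each space occurs in Table~\ref{table}. For a fixed $\g g$, the only coincidences are $\Gr_j(\mathbb K^r)=\Gr_{r-j}(\mathbb K^r)$ and, for $D_4$, $\Gr_2(\R^8)=\textbf{D\,III}$.

Consider $\Gr_\nu(\C^{p+1})$ and put $\nu'=p+1-\nu$. The singletons $\{\nu\}\sim\{\nu'\}$ give one class. The pairs $j<l$ correspond to the triples $(a,b,c)=(j,\,l-j,\,p+1-l)$ of positive integers with sum $p+1$, and the diagram symmetry exchanges $a$ and $c$. There are $[\nu/2]$ classes with $b=\nu'$ and $[\nu'/2]$ classes with $b=\nu$. These two families coincide if $\nu=\nu'$ and are disjoint otherwise.

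The spaces $\Gr_\nu(\HH^p)$ and $\Gr_{2\nu}(\R^{2p})$ with $2\leq\nu\leq p-2$ arise from $\{\nu\}$ and $\{p-\nu\}$. This gives two classes, or one if $2\nu=p$. The space $\Gr_2(\R^{2p})$ arises from $\{1\}$ and $\{p-1,p\}$. For $D_4$, triality permutes the three end nodes and the three pairs of end nodes, so $\Gr_2(\R^8)=\textbf{D\,III}$ still has two classes. All other values are displayed in the table.

For the converse, the pullback of the given foliation is irreducible, and isoparametric by Proposition~\ref{prop:hopf}. It is some $\F_{G/K}$ by Theorem~\ref{th:spheres}(i), and $G/K$ is inner by Proposition~\ref{prop:admissible}(i).
\end{proof}

\section{Projections of FKM-foliations}\label{sec:FKM}

Let $\F_\PP$ satisfy $m_1\leq m_2$ or $(m_1,m_2)=(8,7)$. The complex structures of the first kind below already occur in \cite[\S6.2]{FKM81}.

\begin{proposition}\label{prop:dichotomy}
A complex structure $J$ preserves $\F_\PP$ if and only if either $J=P'P$ for orthonormal $P,P'\in\PP$, or $J\in\mathcal A$.
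\end{proposition}

\begin{proof}
By Proposition~\ref{prop:clifford}, $J$ preserves $\F_\PP$ if and only if $[J,\PP]\subset\PP$. Both kinds satisfy this condition. Conversely, suppose that $[J,\PP]$ is a nonzero subspace of $\PP$, and take a unit element $P=[J,R]$ of it. Since $J^2=-\Id$, the element $P$ anticommutes with $J$. Hence $P'=JP=\frac12[J,P]$ lies in $\PP$. It satisfies $P'^2=\Id$ and $P'P=J=-PP'$, as required.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
We apply \eqref{eq:congruence}. Conjugation by a unit element of $\PP$ preserves $Q$ and acts on $\PP$ as minus a reflection. These maps generate a group containing $\mathrm{SO}(\PP)$, which is transitive on $2$-planes. The product $P'P$ is determined up to sign by the plane spanned by $P$ and $P'$. So the complex structures of the first kind form a single class. If $\mathcal A$ contains no complex structure, then $N(\F_\PP)=1$.

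Suppose that $\mathcal A$ contains one. It preserves the eigenspaces of $P_0$, which have dimension $n+1$. So $n=m_1+m_2$ is odd, and $m_1\neq m_2$. The two singular leaves of $\F_\PP$ have codimensions $m_1+1$ and $m_2+1$, and every leaf is a tube around either of them. Hence an isometry $A$ with $A\F_\PP=\F_\PP$ fixes every leaf, and normalizes $\PP$ by Proposition~\ref{prop:clifford}. In particular, the two kinds are never equivalent.

The orthogonal elements of $\mathcal A$ preserve $\F_\PP$. By the spectral theorem, the skew-Hermitian matrices with square $-\Id$ form the following unitary conjugacy classes:
\begin{itemize}
\item in $\R(k)$, one class if $k$ is even and none if $k$ is odd;
\item in $\HH(k)$, one class;
\item in $\C(k)$, the classes of $J_a=i\diag(\Id_a,-\Id_{k-a})$ for $0\leq a\leq k$.
\end{itemize}
Together with \eqref{eq:commutant}, this gives the stated values for $m\not\equiv2,6\pmod 8$.

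Let $m\equiv2,6\pmod 8$. Then $-J_a$ is conjugate to $J_{k-a}$, and we claim that there are no further equivalences. The product $\omega=P_0\cdots P_m$ is a central element of $\mathcal A=\C(k)$ with $\omega^2=-\Id$, so $\omega=\pm i\Id$. An orthogonal map normalizing $\PP$ conjugates $\omega$ to $\pm\omega$. Therefore
\[
|\tr(\omega J_a)|=\frac{|k-2a|}{k}\dim V
\]
is an invariant of the class. So the second kind contributes $1+[k/2]$ classes.

For the converse, the pullback $\F$ of the given foliation is isoparametric by Proposition~\ref{prop:hopf}, and none of its leaves is a point. By Theorem~\ref{th:spheres}(ii) and (iii), it is an FKM-foliation of the stated type, or $\F_{G/K}$ with $G/K$ of rank two. If $G/K$ is irreducible, it is inner by Proposition~\ref{prop:admissible}(i). Otherwise $\F$ consists of products of spheres in a splitting $V=V_1\oplus V_2$. The unit spheres of $V_1$ and $V_2$ are leaves, so both subspaces are $J$-invariant. Thus $\F$ comes from a product of two even-dimensional spheres, which is inner.
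\end{proof}

\section{Homogeneity of the projected foliations}\label{sec:hom}

The centre of $\g k$ is zero unless the irreducible space $G/K$ is Hermitian. In that case it is a line containing exactly one pair $\pm X$ of elements that act on $\g p$ as complex structures. So the next proposition completes the proof of Main Theorem~\ref{main1}. It is the part of \cite[Th.~7.2]{DV16} that we need, and is deduced there from \cite{PT99}.

\begin{proposition}\label{prop:hom}
Let $G/K$ be irreducible of rank at least two. The projection of $\F_{G/K}$ by $J=\ad X|_{\g p}$ is homogeneous if and only if $X$ is central in $\g k$.
\end{proposition}

\begin{proof}
If $X$ is central, then $K$ acts unitarily, and its orbits in $\C P^n$ are the leaves.

Conversely, suppose that the projection is homogeneous. Then the leaves of $\F_{G/K}$ are the orbits of a connected subgroup of $\mathrm U(n+1)$. By Proposition~\ref{prop:rigid}(i), its Lie algebra lies in the centralizer $\g l$ of $X$ in $\g k$. Hence $[\g l,x]=[\g k,x]$ for all $x\in\g p$. Taking orthogonal complements, we get
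\begin{equation}\label{eq:hom}
[x,y]\perp\g l\quad\Longrightarrow\quad[x,y]=0\qquad\qquad(x,y\in\g p).
\end{equation}
We may assume that $X=h_S$. Call $\alpha(X)$ the degree of the root $\alpha$. If $X$ is not central, there are roots of degree $2$. We claim that there are then roots $\alpha,\beta$ of degree $1$ such that $\alpha+\beta$ is a root and $\alpha-\beta$ is not.

Write a root of degree $2$ and minimal height as $\alpha_j+\beta$, with $\beta$ a positive root. By minimality, both summands have degree $1$. If $\alpha_j$ is long, which includes the simply laced case, then $|\alpha_j+\beta|\leq|\alpha_j|$. So $\langle\alpha_j,\beta\rangle<0$, and $\alpha_j-\beta$ is too long to be a root. If $\alpha_j$ is short, Table~\ref{table} leaves $(B_p,\{p\})$, $(F_4,\{4\})$ and $(C_p,\{j\})$ with $j<p$. As the rank is at least two, only $C_p$ with $2\leq j\leq p-2$ remains. There $X=e_1+\dots+e_j$, and we take $\alpha=e_1+e_p$, $\beta=e_2-e_p$. This proves the claim.

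For root vectors $E_\alpha,E_\beta$, put $x=E_\alpha+\overline{E_\alpha}$ and $y=E_\beta+\overline{E_\beta}$. These lie in $\g p$, and $[x,y]=[E_\alpha,E_\beta]+\overline{[E_\alpha,E_\beta]}$ is nonzero. It has components only in degrees $\pm2$, so it is orthogonal to $\g l$. This contradicts \eqref{eq:hom}.
\end{proof}

\begin{proof}[Proof of the theorem on prime numbers]
If $n+1=ab$ with $a,b\geq2$, then $\Gr_a(\C^{a+b})$ has $N\geq2$. So one of its projections, which are all irreducible, is inhomogeneous.

Let $n+1$ be prime. By the Main Theorems, an irreducible isoparametric foliation of $\C P^n$ of positive codimension is a projection of an FKM-foliation, or of $\F_{G/K}$ with $G/K$ irreducible, inner and of rank at least two. In the first case $m=1$. Indeed, otherwise $P_1P_2$ would be a complex structure on an eigenspace of $P_0$, whose dimension is $n+1>2$. For $m=1$ the FKM-foliation is that of $\Gr_2(\R^{n+3})$ \cite{FKM81}, so only the second case needs attention.

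There $n+1=\frac12\dim G/K$. For $\Gr_\nu(\C^r)$, $\Gr_{2\nu}(\R^r)$ and $\Gr_\nu(\HH^r)$ this number is $\nu(r-\nu)$, $\nu(r-2\nu)$ and $2\nu(r-\nu)$. For {\bf C\,I} and {\bf D\,III} it is $\binom r2$ with $r\geq4$. For the exceptional spaces it is one of $20$, $16$, $35$, $32$, $27$, $64$, $56$, $14$, $4$. So it is prime only for $\Gr_2(\R^{n+3})$, where $n+1\geq3$ must then be odd. This space is Hermitian and has $N=1$, so its projection is homogeneous.
\end{proof}

\end{document}
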